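\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
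\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}

\title[Projective coinvariant algebras as cohomology]{Matrix pencils, orbifold Quot schemes and\\ a Borel isomorphism for projective coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
The projective coinvariant algebra $P_n$ and its Young invariants $P_\alpha$ are bigraded flat degenerations of the cohomology rings of flag varieties $F_\alpha$, whose Hilbert series count words by descents and major index. Szendr\H{o}i asked whether these degenerations are themselves cohomological. We prove that $P_\alpha$ is the cohomology ring $H^*(F_\alpha\times F_\alpha,\wedge^\bullet\CE\otimes\wedge^\bullet\CE)$, where $\CE$ is the bundle whose Koszul complex resolves the diagonal. Matrix pencils define differentials on this sheaf of algebras, and these recover the entire family of deformations of $P_\alpha$, including Borel's isomorphism. The same algebra arises from every acyclic affine quiver, and bilinear forms give versions in types $B$, $C$ and $D$. We also identify the part of $P_\alpha$ with $r$ descents with the dual of the interior singular cohomology of a Quot scheme of $r$ points on an orbifold line.
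\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\alpha=(\alpha_1,\ldots,\alpha_k)$ is a composition of an integer $n$ with $k\geq 2$ parts, and $F_\alpha$ is the variety of flags $0=U_0\subset\ldots\subset U_k=\C^n$ with $\dim U_i/U_{i-1}=\alpha_i$. Let $R_\alpha$ be the algebra of invariants of the Young subgroup $S_\alpha$ in the coinvariant algebra of $S_n$. Borel's theorem and the Hodge decomposition give
\begin{equation}\label{eq:borel}
R_\alpha\cong H^*(F_\alpha,\C)=\bigoplus_p H^p(F_\alpha,\Omega^p).
\end{equation}
The Hilbert series of this algebra counts the set $W_\alpha$ of words with $\alpha_i$ letters $i$ by major index.

The projective version $P_\alpha$ of $R_\alpha$ is an Artinian reduction of the coordinate ring $T_\alpha$ of the Segre embedding of $\P^{\alpha_1}\times\ldots\times\P^{\alpha_k}$. It goes back to \cite{ORS,BO,AS}; the definition is recalled in~\ref{sec:segre}. Szendr\H{o}i \cite{Sz} proved that $P_\alpha$ is a bigraded flat degeneration of $R_\alpha$, with
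\begin{equation}\label{eq:hilb}
\dim_{t,q}P_\alpha=A_\alpha(t,q)=\sum_{w\in W_\alpha}t^{\des(w)}q^{\maj(w)}.
\end{equation}
He placed both algebras in a two-parameter family $\CP_\alpha$ with reduced general fibre, and asked \cite[Sect.~5.1]{Sz} for cohomological interpretations of the degeneration and of the smoothing. For the degeneration, the question was left open even for $F_{(2,1)}=\P^2$, where \eqref{eq:hilb} reads $1+tq+tq^2$.

We answer these questions for every $\alpha$. The starting point is that $\Omega^1$ is the restriction to the diagonal of a natural bundle $\CE$ on $X_\alpha=F_\alpha\times F_\alpha$. The results are as follows.

\begin{enumerate}
\item[(a)] (Theorem~\ref{thm:main}) There is an isomorphism of algebras
\begin{equation}\label{eq:main}
P_\alpha\cong\bigoplus_{j,a,b}H^j(X_\alpha,\wedge^a\CE\otimes\wedge^b\CE).
\end{equation}
A summand vanishes unless $j=a+b=nd$ for some integer $d$, and then it is the part of $P_\alpha$ with $d$ descents and major index $b$. Localisation turns this into a two-variable refinement of Macdonald's formula for the Poincar\'e polynomial of $F_\alpha$ (Corollary~\ref{cor:fixed}).

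\item[(b)] (Theorem~\ref{thm:family}) A pencil of matrices $A+hB$ defines a differential on $\wedge^\bullet\CE\otimes\wedge^\bullet\CE$. Its hypercohomology is a flat deformation of $P_\alpha$ that depends only on $\det(A+hB)$. The whole family $\CP_\alpha$ arises in this way. The zero pencil gives \eqref{eq:main}, the identity matrix gives \eqref{eq:borel}, and a cyclic matrix gives the smoothing.

\item[(c)] (Theorem~\ref{thm:quot}) Let $Q_r$ be the Quot scheme of $r$ points on the orbifold line $[\A^1/\mu_k]$, for the bundle whose isotropy multiplicities are the $\alpha_i$. Then
\[
(P_\alpha)_{r,e}^{\,*}\cong \mathrm{Im}\left(H^{2e}_c(Q_r,\C)\to H^{2e}(Q_r,\C)\right).
\]
Here the descent number is the number of points, and the major index is half the cohomological degree. These spaces satisfy the hard Lefschetz theorem (Corollary~\ref{cor:HL}).

\item[(d)] (Theorem~\ref{thm:quiver}) Pencils are representations of the Kronecker quiver. The construction of~(a) makes sense for every acyclic quiver of extended Dynkin type, and always produces $P_\alpha$.

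\item[(e)] (Theorem~\ref{thm:BCD}) Bilinear forms give degenerations of the cohomology of symplectic and orthogonal flag varieties. Their Hilbert series are the type $B$ Euler--Mahonian polynomials of \cite{ABR} and \cite{CG}.
\end{enumerate}

These results relate to earlier work in the following ways.

\begin{enumerate}
\item[(f)] We deduce (a) and (b) from a computation of the coherent cohomology of a Grothendieck--Springer space for pencils (Theorem~\ref{thm:GS}), using the geometric technique of Kempf, Lascoux and Weyman \cite{We}. The closest precedent, and a model for this step, is the work of Sam and Snowden \cite{SS} on super Grassmannians. They study two matrices going in opposite directions, and find ordinary cohomology rings of Grassmannians. Koszul complexes for Kronecker quivers appear for other purposes in \cite{Fei,MOS}, and resolutions of the diagonal of flag varieties in \cite{Ka}.

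\item[(g)] When $A$ is invertible, (b) reduces to the theory of vector fields of Carrell and Lieberman \cite{CL}. So the interpretation of the smoothing is essentially classical. The new content lies at pencils whose determinant vanishes identically, which is where $P_\alpha$ occurs.

\item[(h)] The $Q_r$ are non-commutative Hilbert schemes of a cyclic quiver. Betti numbers and tautological bases for such spaces are given in \cite{ER,FM}. Euler--Mahonian polynomials occur in the closely related problem of counting lattices over hereditary orders \cite{De,FZ,CT}. What is new in (c) is the determination of the interior cohomology and its identification with $P_\alpha$. Unlike (a), this identification does not turn the product of $P_\alpha$ into a cup product.
\end{enumerate}

\section{Preliminaries}

\subsection{Conventions and notations}
All varieties are complex, and singular cohomology has complex coefficients. We write $\C[Y]=H^0(Y,\CO_Y)$, whether or not $Y$ is affine. Hilbert series of graded and bigraded spaces are denoted by $\dim_q$ and $\dim_{t,q}$; degrees in singular cohomology are halved. For $w=w_1\ldots w_n\in W_\alpha$, the statistics $\des(w)$ and $\maj(w)$ are the number and the sum of the indices $i$ with $w_i>w_{i+1}$. We put $[m]_q=1+q+\ldots+q^{m-1}$. The subscript $(1^n)$ is shortened to $n$.

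\subsection{Segre rings and their Artinian reductions}\label{sec:segre}
Take generic polynomials
\[f_i(h)=\sum_{j=0}^{\alpha_i}z^{(i)}_jh^j,\qquad 1\leq i\leq k.\]
The Segre ring $T_\alpha\subset\C[z^{(i)}_j]$ is generated by the products $z^{(1)}_{j_1}\cdots z^{(k)}_{j_k}$, which are given bidegree $(1,\sum j_i)$. Define $\tf_l\in T_\alpha$ by $f_1(h)\cdots f_k(h)=\sum_{l=0}^n\tf_lh^l$, and put
\[
P_\alpha=T_\alpha/\langle\tf_0,\ldots,\tf_n\rangle,\qquad
\CP_\alpha=T_\alpha[s_0,s_1]/\langle\tf_0-s_0,\tf_1,\ldots,\tf_{n-1},\tf_n-s_1\rangle.
\]
For $\alpha=(1^n)$ we write $f_i=a_i+hb_i$. The generators of $T_n$ are then $x_I=\prod_{i\notin I}a_i\prod_{i\in I}b_i$ for $I\subseteq\{1,\ldots,n\}$, and $\tf_l$ becomes $\te_l=\sum_{|I|=l}x_I$. We will use the following results, all of which can be found in \cite[Sect.~3--4]{Sz}.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(i)] The $\tf_l$ form a regular sequence in $T_\alpha$, and \eqref{eq:hilb} holds.
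\item[(ii)] Replacing $f_i$ by the product of the $a_j+hb_j$ over the $i$-th block of $\alpha$ gives isomorphisms $T_\alpha\cong T_n^{S_\alpha}$ and $P_\alpha\cong P_n^{S_\alpha}$. Also $T_n^{S_n}=\C[\te_0,\ldots,\te_n]$.
\item[(iii)] The algebra $\CP_\alpha$ is flat over $\C[s_0,s_1]$. Its fibre at $(1,0)$ is $R_\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Koszul complexes and collapsings}\label{sec:koszul}
Let $X$ be a smooth irreducible projective variety, $M$ a vector space, and $\xi\subset M^*\otimes\CO_X$ a subbundle of rank $\dim X$. Its annihilator $Z\subset X\times M$ is a vector bundle over $X$, with $\dim Z=\dim M$. We call $Z$ a \emph{collapsing} if the projection $\pi\colon Z\to M$ is surjective. The map $\pi$ is then proper and generically finite, and $\C[Z]$ is the integral closure of $\C[M]$ in the function field of $Z$. It is graded by the scaling action on $M$. Call the collapsing \emph{good} if $H^i(Z,\CO_Z)=0$ for $i>0$ and $\C[Z]$ is a free $\C[M]$-module.

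\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(i)] A collapsing with $\det\xi\cong\omega_X$ is good.
\item[(ii)] If $f\colon Z'\to Z$ is a morphism over $M$ between collapsings, and $Z'$ is good, then so is $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), adjunction gives $\omega_Z\cong\CO_Z$. Hence $R^i\pi_*\CO_Z=0$ for $i>0$ by the Grauert--Riemenschneider theorem. Grothendieck duality then gives $R\mathcal{H}om(\pi_*\CO_Z,\omega_M)\cong R\pi_*\omega_Z$, which is concentrated in degree zero. So $\C[Z]$ is a projective $\C[M]$-module. Being graded, it is free.

In (ii), the map $f$ is proper and generically finite between smooth varieties of the same dimension. Using its Jacobian and the trace map, form the composite
\[
\CO_Z\to Rf_*\CO_{Z'}\to Rf_*(\omega_{Z'}\otimes f^*\omega_Z^{-1})\to\CO_Z.
\]
This is multiplication by $\deg f$, as one sees at the generic point. So $R\Gamma(Z,\CO_Z)$ is a direct summand of the free $\C[M]$-module $\C[Z']$ in the derived category, and the claim follows.
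\end{proof}

For a commutative $\C[M]$-algebra $D$, let $K_D=\wedge^\bullet\xi\otimes_\C D$, with $\wedge^p\xi$ in degree $-p$. The map $\xi\to M^*\otimes\CO_X\to D\otimes\CO_X$ extends to a derivation, which makes $K_D$ a sheaf of differential graded algebras on $X$. If $D=\C$ is evaluation at $m\in M$, we write $K_m$. The differential of $K_0$ vanishes, so its hypercohomology is the algebra
\[
\CH(X,\xi)=\bigoplus_{j,p}H^j(X,\wedge^p\xi),
\]
with the cup product taken according to the usual sign rule.

\begin{proposition}\label{prop:koszul}
Let $Z$ be a good collapsing.
\begin{enumerate}
\item[(i)] We have $\HH^i(X,K_D)=0$ for $i\neq0$, and a natural algebra isomorphism $\HH^0(X,K_D)\cong\C[Z]\otimes_{\C[M]}D$. In particular $H^j(X,\wedge^p\xi)=0$ for $j\neq p$, and
\[\CH(X,\xi)\cong\C[Z]/\langle M^*\rangle\]
as graded algebras, with $H^p(X,\wedge^p\xi)$ in degree $p$. This algebra has dimension $\deg\pi$.
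\item[(ii)] Let a connected semisimple group $G$ act on $X$ and linearly on $M$, preserving $\xi$. Suppose that for general $m\in M$, the identity component $G_m^\circ$ of the stabiliser lies in no proper closed normal subgroup of $G$. Then
\[\C[Z]\cong\C[M]\otimes_{\C[M]^G}\C[Z]^G,\qquad \CH(X,\xi)\cong\C[Z]^G/\langle\C[M]^G_+\rangle.\]
\end{enumerate}
\end{proposition}
\begin{proof}
The complex $K_{\C[M]}$ is the Koszul resolution of $\CO_Z$ on $X\times M$, pushed forward to $X$. Its \v{C}ech complex for a finite affine cover of $X$ is therefore a bounded complex of free $\C[M]$-modules whose only cohomology is the free module $\C[Z]$, in degree zero. Tensoring it with $D$ gives the \v{C}ech complex of $K_D$. So the natural algebra map $\C[Z]\otimes_{\C[M]}D\to\HH^*(X,K_D)$ is bijective, proving (i).

For (ii), choose a graded $G$-stable complement $H$ to $\langle M^*\rangle$ in $\C[Z]$. Then $\C[Z]=\C[M]\otimes H$. Near a general point $m$, the map $\pi$ is finite and \'etale. Hence $H$ is isomorphic, as a $G_m$-module, to the space of functions on the finite set $\pi^{-1}(m)$. The connected group $G_m^\circ$ acts trivially on this set. Thus the kernel of $G\to\GL(H)$ contains $G_m^\circ$, and must be all of $G$. It follows that $\C[Z]^G=\C[M]^G\otimes H$, which gives both formulae.
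\end{proof}

In our examples, $\C[Z]^G$ is computed as follows. We will have $X=G/\mathsf P$ and $Z=G\times_{\mathsf P}E$, with $E$ a space of block triangular matrices. There is an equivariant projection $E\to E_0$ onto the diagonal blocks, on which $\mathsf P$ acts through its Levi quotient $\mathsf L$. This projection is the limit of a one-parameter subgroup of $\mathsf P$, so every $\mathsf P$-invariant function factors through it. Hence
\begin{equation}\label{eq:levi}
\C[Z]^G=\C[E]^{\mathsf P}=\C[E_0]^{\mathsf L}.
\end{equation}

\section{The projective coinvariant algebra as a cohomology ring}

\subsection{The basic definition}
Let $V$ and $V'$ be two copies of $\C^n$. Regard $X_\alpha=F_\alpha\times F_\alpha$ as the variety of pairs of flags $U_\bullet\subset V$, $U'_\bullet\subset V'$. Define
\[
\CE=\sum_{i=1}^{k-1}U_i\otimes(V'/U'_i)^*\subset\Hom(V,V')^*\otimes\CO_{X_\alpha}.
\]
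This is the annihilator of the bundle of maps $A$ with $A(U_i)\subseteq U'_i$ for all $i$. Its rank is $\sum_{i<j}\alpha_i\alpha_j=\dim F_\alpha$.

Every $A\in\Hom(V,V')$ gives a section of $\CE^*$. The zero scheme of the section given by the identity matrix is the diagonal, so this section is regular. On the diagonal, $\CE^*$ is the quotient of $\mathrm{End}(V)\otimes\CO$ by the endomorphisms preserving the flag, that is, the tangent bundle of $F_\alpha$.

\begin{lemma}\label{lem:det}
On $X_n$ we have $\det(\CE\oplus\CE)\cong\omega_{X_n}$.
\end{lemma}
\begin{proof}
Put $L_i=U_i/U_{i-1}$ and $L'_i=U'_i/U'_{i-1}$; the bundles $\bigotimes_i L_i$ and $\bigotimes_i L_i'$ are trivial. Then
\[
\det\CE=\bigotimes_{i<j}L_i\otimes(L'_j)^{-1}\cong\bigotimes_i(L_i\otimes L_i')^{-i},\qquad
\omega_{F_n}=\bigotimes_{i<j}L_i\otimes L_j^{-1}\cong\bigotimes_iL_i^{-2i}.\qedhere
\]
\end{proof}

\subsection{The Grothendieck--Springer space of pencils}
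Let $M=\Hom(V,V')^{\oplus2}$ and $\xi=\CE\oplus\CE$. The annihilator of $\xi$ is
\[
Z_\alpha=\{(U_\bullet,U'_\bullet,A,B)\colon A(U_i)\subseteq U'_i \text{ and } B(U_i)\subseteq U'_i\text{ for all }i\}.
\]
Write $\det(A+hB)=\sum_{l=0}^n c_lh^l$, and let $S=\C[c_0,\ldots,c_n]\subset\C[M]$.

At a point of $Z_\alpha$, the determinant of $A+hB\colon U_i/U_{i-1}\to U'_i/U'_{i-1}$ is a polynomial $f_i(h)$ of degree at most $\alpha_i$, with coefficients in a line. The tensor product of these $k$ lines is $\Hom(\det V,\det V')=\C$. So a product of one coefficient from each $f_i$ is a function on $Z_\alpha$. This defines a homomorphism
\[T_\alpha\to\C[Z_\alpha],\qquad \tf_l\mapsto c_l.\]
An element of bidegree $(d,e)$ goes to a function of degree $nd-e$ in $A$ and degree $e$ in $B$.

\begin{theorem}\label{thm:GS}
The variety $Z_\alpha$ is a good collapsing, and $\C[M]\otimes_ST_\alpha\to\C[Z_\alpha]$ is an isomorphism.
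\end{theorem}
\begin{proof}
Let $M^\circ\subset M$ be the dense open set where $A$ is invertible and $A^{-1}B$ has distinct eigenvalues. Over $M^\circ$ we must have $U'_\bullet=A(U_\bullet)$, with $U_\bullet$ stable under $A^{-1}B$. So over $M^\circ$, the space $Z_n$ is the $S_n$-torsor of orderings of the eigenlines, and $Z_\alpha$ is its quotient by $S_\alpha$. In particular each $Z_\alpha$ is a collapsing. By Lemma~\ref{lem:det} and Lemma~\ref{lem:good}(i), $Z_n$ is good. Lemma~\ref{lem:good}(ii), applied to the forgetful map $Z_n\to Z_\alpha$, shows that $Z_\alpha$ is good.

Since the rings $\C[Z_\alpha]$ are integral closures, $S_n$ acts on $\C[Z_n]$, with
\begin{equation}\label{eq:galois}
\C[Z_n]^{S_\alpha}=\C[Z_\alpha],\qquad\C[Z_n]^{S_n}=\C[M].
\end{equation}
This action commutes with that of $G=\SL(V)\times\SL(V')$.

Apply \eqref{eq:levi} to $Z_n$. Here $E_0$ consists of the diagonal pencils, with entries $a_i+hb_i$. The maximal torus of $G$ scales the $n$ pairs $(a_i,b_i)$ by arbitrary factors with product~$1$. Its invariants are spanned by the monomials having the same degree in each pair. Thus $\C[Z_n]^G=T_n$.

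Over $M^\circ$, the function $x_I$ is $\det A$ times the product of the eigenvalues of $A^{-1}B$ indexed by $I$. So $S_n$ acts on $T_n$ in the standard way. By \eqref{eq:galois} and Theorem~\ref{thm:known}(ii), we get $\C[M]^G=S$, and our homomorphism identifies $T_\alpha$ with $\C[Z_\alpha]^G$.

Finally, a pencil in $M^\circ$ is diagonal in suitable bases, and so is fixed by all pairs $(g,g)$ with $g$ diagonal of determinant $1$. This torus projects nontrivially to both factors of $G$, so it lies in no proper closed normal subgroup. Proposition~\ref{prop:koszul}(ii) completes the proof.
\end{proof}

\subsection{The Borel isomorphism and its deformations}

\begin{theorem}\label{thm:main}
There is an algebra isomorphism $P_\alpha\cong\CH(X_\alpha,\CE\oplus\CE)$, under which
\[
H^j(X_\alpha,\wedge^a\CE\otimes\wedge^b\CE)\cong
\begin{cases}(P_\alpha)_{d,b}&\text{if }j=a+b=nd\text{ for an integer }d,\\ 0&\text{otherwise.}\end{cases}
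\]
The group $\GL(V)\times\GL(V')$ acts on $(P_\alpha)_{d,b}$ by the character of $(\det V\otimes\det V'^*)^{\otimes d}$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:koszul}(i) and Theorem~\ref{thm:GS} give the vanishing for $j\neq a+b$, as well as
\[\CH(X_\alpha,\CE\oplus\CE)\cong\C[Z_\alpha]/\langle M^*\rangle\cong T_\alpha\otimes_S\C=P_\alpha.\]
The first isomorphism is natural, so it commutes with $\GL(V)\times\GL(V')$ and with the torus that scales $A$ and $B$ separately. Hence $\wedge^a\CE\otimes\wedge^b\CE$ accounts for the functions of degree $a$ in $A$ and $b$ in $B$. The remaining claims are read off from the definition of $T_\alpha\to\C[Z_\alpha]$.
\end{proof}

For $\alpha=(1^n)$, the socle of $P_n$ is $H^{n(n-1)}(X_n,\omega_{X_n})$, and the Gorenstein pairing of $P_n$ is Serre duality. The action of $S_n$ comes from deck transformations, as in Springer theory.

\begin{example}\label{ex:21}
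For $\alpha=(2,1)$ we have $X_\alpha=\P^2\times\P^2$ and $\CE=\Omega^1(1)\boxtimes\CO(-1)$. For $a+b=1,2$, the bundle $\wedge^a\CE\otimes\wedge^b\CE$ has no cohomology because of the second factor. For $a=b=2$ it is $\CO(-2,-4)$, which has none either. There remain $\CO$ and two copies of $\Omega^1\boxtimes\CO(-3)$, for $(a,b)=(2,1)$ and $(1,2)$. Each of these has a one-dimensional $H^3$. We obtain $1+tq+tq^2$.
\end{example}

To deform $P_\alpha$, we turn on the differential. Let $C(s)$ be the cyclic matrix with $C(s)e_i=e_{i+1}$ for $i<n$ and $C(s)e_n=(-1)^{n-1}se_1$.

\begin{theorem}\label{thm:family}
\begin{enumerate}
\item[(i)] For every pencil $(A,B)$, the hypercohomology of $K_{(A,B)}$ is concentrated in degree zero, where it is the algebra $T_\alpha/\langle\tf_l-c_l(A,B)\colon 0\leq l\leq n\rangle$.
\item[(ii)] Make $D=\C[s_0,s_1]$ a $\C[M]$-algebra through $A=\mathrm{diag}(s_0,1,\ldots,1)$ and $B=C(s_1)$. Then $\HH^*(X_\alpha,K_D)\cong\CP_\alpha$ as $D$-algebras.
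\item[(iii)] If $A$ is the identity, then $\HH^*(X_\alpha,K_{(A,B)})$ is the hypercohomology algebra of the complex $\Omega^\bullet_{F_\alpha}$, with differential the contraction with the vector field of $B$. For $B=0$ this gives \eqref{eq:borel}. For $B=C(s)$ it gives the smoothing $(\CP_\alpha)_{(1,s)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:koszul}(i) and Theorem~\ref{thm:GS}, we have $\HH^*(X_\alpha,K_D)\cong T_\alpha\otimes_SD$ for every $D$. This gives (i). It also gives (ii), since that pencil has determinant $s_0+s_1h^n$.

The complex $K_{(A,B)}$ is the tensor product of the Koszul complexes of the sections $A$ and $B$ of $\CE^*$. If $A$ is the identity, the first factor resolves the structure sheaf of the diagonal. The second restricts on the diagonal to the Koszul complex of the vector field of $B$. The last two claims follow from (i) and Theorem~\ref{thm:known}(iii).
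\end{proof}

In particular, the pencils $(\varepsilon\cdot\mathrm{id},0)$ exhibit the degeneration of $H^*(F_\alpha,\C)$ to $P_\alpha$. It consists in letting the differential in the resolution of the diagonal tend to zero.

\subsection{A fixed point formula}

\begin{corollary}\label{cor:fixed}
For indeterminates $u_1,\ldots,u_n,v_1,\ldots,v_n$ and $q$, we have
\[
\sum_{w,w'\in W_\alpha}\frac{\prod_{w_i<w'_j}(1-u_i/v_j)(1-qu_i/v_j)}{\prod_{w_i<w_j}(1-u_i/u_j)\prod_{w'_i<w'_j}(1-v_i/v_j)}
=A_\alpha\!\left(\frac{u_1\cdots u_n}{v_1\cdots v_n},\,q\right),
\]
where each product runs over all pairs $(i,j)$ satisfying the stated inequality.
\end{corollary}
\begin{proof}
Let the $u_i$ and $v_j$ be the weights of the diagonal tori on $V$ and $V'$. The fixed points on $X_\alpha$ are pairs of coordinate flags, indexed by pairs of words. At $(w,w')$, the bundle $\CE$ has the weights $u_i/v_j$ with $w_i<w'_j$. By the Atiyah--Bott formula, the left hand side is the character of $\sum_{a,b,j}(-1)^{a+b+j}q^bH^j(X_\alpha,\wedge^a\CE\otimes\wedge^b\CE)$. Now apply Theorem~\ref{thm:main} and \eqref{eq:hilb}.
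\end{proof}

At $u=v$, only the terms with $w=w'$ survive. One recovers Macdonald's identity
\[\sum_{w\in W_\alpha}\ \prod_{w_i<w_j}\frac{1-qu_i/u_j}{1-u_i/u_j}=\dim_qH^*(F_\alpha,\C).\]

\section{Quot schemes of the orbifold line}

\subsection{The Quot schemes and their interior cohomology}
In this section the index $i$ is read modulo~$k$. For $r\geq0$, put $V_i=\C^r$, and let $\CR_r$ be the space of tuples of linear maps
\[
\theta_i\colon V_{i-1}\to V_i,\qquad\iota_i\colon\C^{\alpha_i}\to V_i.
\]
The $\theta_i$ form a representation of the cyclic quiver. Call a tuple \emph{stable} if this representation is generated by the images of the $\iota_i$, and define
\[Q_r=\CR_r^{\rm st}/(\GL_r)^k.\]
Equivalently, $Q_r$ parametrises the $\Z/k$-graded quotients of the free module $\C[z]\otimes\bigoplus_i\C^{\alpha_i}$ that have dimension $r$ in each degree. So it is a Quot scheme of the orbifold $[\A^1/\mu_k]$. The spaces $V_i$ define tautological bundles $\CV_i$ on $Q_r$.

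We need the following general facts on framed quiver moduli \cite{ER}. The quotient map is a principal bundle, and $Q_r$ is smooth and irreducible of dimension $nr$, with a paving by affine spaces. The characteristic polynomial of $\theta_k\cdots\theta_1$ defines a projective morphism $\chi\colon Q_r\to\A^r$, for which $\bigotimes_i\det\CV_i$ is relatively ample. Moreover, the Chern classes of the $\CV_i$ generate $H^*(Q_r)$ \cite{FM}.

The \emph{interior cohomology} $H^*_!(Q_r)$ is the image of $H^*_c(Q_r)$ in $H^*(Q_r)$.

\begin{theorem}\label{thm:quot}
There are natural isomorphisms
\[
H^{2e}(Q_r)\cong\big(T_\alpha/\langle\tf_n\rangle\big)_{r,e}^*,\qquad H_!^{2e}(Q_r)\cong(P_\alpha)_{r,e}^{\,*},
\]
the second being the restriction of the first. In particular
\[
\sum_{r\geq0}t^r\dim_qH^*(Q_r)=\frac{A_\alpha(t,q)}{\prod_{j=0}^{n-1}(1-tq^j)},\qquad\sum_{r\geq0}t^r\dim_qH_!^*(Q_r)=A_\alpha(t,q).
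\]
\end{theorem}

The isomorphisms are established in Propositions~\ref{prop:kappa} and~\ref{prop:interior}. The two series then follow from Theorem~\ref{thm:known}(i). The case $r=0$ is trivial, so we assume $r\geq1$.

\subsection{The dual of the Segre ring}
Take variables $h_{ij}$ with $i\in\Z/k$ and $1\leq j\leq r$. Let $\Lambda_r$ be the space of polynomials that, for each $i$, are symmetric in $h_{i1},\ldots,h_{ir}$ and have degree at most $\alpha_i$ in each of these variables. The map
\[
\varphi\mapsto\varphi\Big(\prod_{i,j}f_i(h_{ij})\Big)
\]
is a graded isomorphism $(T_\alpha)_r^*\cong\Lambda_r$. Indeed, it sends the basis dual to the monomials to the basis of products of monomial symmetric polynomials.

For $F\in\Lambda_r$, write
\begin{equation}\label{eq:partial}
F\big|_{h_{1r}=\ldots=h_{kr}=h}=\sum_{l=0}^nh^l\,\partial_lF.
\end{equation}
By the definition of $\tf_l$, the operator $\partial_l\colon\Lambda_r\to\Lambda_{r-1}$ is the transpose of multiplication by $\tf_l$. Therefore
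\[
\Lambda'_r:=\ker\partial_n\cong\big(T_\alpha/\langle\tf_n\rangle\big)_r^*,\qquad\Lambda^\circ_r:=\bigcap_{l=0}^n\ker\partial_l\cong(P_\alpha)_r^*.
\]
Since the $\partial_l$ commute, they map $\Lambda'_r$ to $\Lambda'_{r-1}$.

Let $\kappa(F)\in H^*(Q_r)$ be the class obtained by substituting the Chern roots of $\CV_i$ for $h_{i1},\ldots,h_{ir}$.

\subsection{The cohomology of the Quot schemes}
The next statement is a form, for the cyclic quiver, of the tautological basis theorem of Franzen and Mozgovoy \cite{FM}. We include a direct proof. Its combinatorial step is a chip-firing argument, in the spirit of \cite{PS}.

\begin{proposition}\label{prop:kappa}
The map $\kappa\colon\Lambda'_r\to H^*(Q_r)$ is an isomorphism.
\end{proposition}
\begin{proof}
We first compare dimensions. Write $[Y]$ for the Hodge--Deligne polynomial of $Y$, with $[\A^1]=q$. Let $Y\subset\CR_r$ be the open set where all the maps $(\theta_i,\iota_i)\colon V_{i-1}\oplus\C^{\alpha_i}\to V_i$ are surjective. Then
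\[[Y]=[\GL_r]^k\prod_i[\mathrm{Gr}(r,r+\alpha_i)].\]
A tuple lies in $Y$ exactly when the $\theta_i$ are surjective on the quotient by the subrepresentation that the $\iota_i$ generate. Surjections around a cycle are bijections, so this subrepresentation then has the same dimension $m$ at every vertex. The locus with a given $m$ is a Zariski locally trivial fibration over $\mathrm{Gr}(m,r)^k$, with fibre $\CR_m^{\rm st}\times(\GL_{r-m})^k\times\A^{km(r-m)}$. Its polynomial is $[\GL_r]^k[Q_m]$. Hence
\[
\sum_{m=0}^r[Q_m]=\prod_i[\mathrm{Gr}(r,r+\alpha_i)].
\]
At $q=1$, the right hand side is $\dim(T_\alpha)_r$. Since $Q_r$ has no odd cohomology and $T_\alpha$ is a domain,
\[\dim H^*(Q_r)=\dim(T_\alpha)_r-\dim(T_\alpha)_{r-1}=\dim\Lambda'_r.\]

It remains to prove surjectivity. Consider the directed graph whose nodes are the pairs $u=(i,j)$, with an edge $(i,j)\to(i-1,j')$ for all $i,j,j'$. Write $\alpha_u=\alpha_i$. For a nonempty set $I$ of nodes and $u\in I$, put
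\[
d_I(u)=\alpha_u+\#\{v\notin I\colon u\to v\},\qquad m_I=\prod_{u\in I}h_u^{d_I(u)},\qquad
p_I=\prod_{u\in I}\Big(h_u^{\alpha_u}\prod_{v\notin I,\ u\to v}(h_u-h_v)\Big).
\]
Let $\mathbf F\to Q_r$ be the bundle of complete flags in all the $\CV_i$. Its cohomology is generated by the Chern roots $h_u$. It is also the equivariant cohomology of $\CR_r^{\rm st}$ for the maximal torus of $(\GL_r)^k$.

The nodes index a basis of $\bigoplus_i V_i$. The polynomial $p_I$ is the product of the torus weights of the following coordinates on $\CR_r$: the entries of the $\iota_i$ in the rows of $I$, and the entries of the $\theta_i$ in the rows of $I$ and the columns outside $I$. If all of these vanish, the basis vectors outside $I$ span a proper subrepresentation containing the images of the $\iota_i$. So they have no common zero on $\CR_r^{\rm st}$, and $p_I=0$ in $H^*(\mathbf F)$.

Call a monomial \emph{reduced} if no $m_I$ divides it. We claim that the reduced monomials span $\C[h_u]/\langle p_I\rangle$. Otherwise some graded piece of $\C[h_u]$ has a nonzero functional $\psi$ that vanishes on the ideal and on the reduced monomials. Let $\Sigma$ be the finite nonempty set of exponent vectors $c$ with $\psi(h^c)\neq0$.

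For $c\in\Sigma$, let $I(c)$ be the union of all $I$ with $m_I\mid h^c$. This set is nonempty. Also $m_{I(c)}\mid h^c$, because $d_I(u)$ weakly decreases as $I$ grows. Expand the relation $\psi(p_{I(c)}h^c/m_{I(c)})=0$. It shows that $\Sigma$ contains a vector obtained from $c$ by moving one unit along each edge in some nonempty set of edges leading from $I(c)$ to its complement. Iterating, we find a cycle of such steps in $\Sigma$. Let $J$ be the union of the sets $I(c)$ along the cycle.

A node outside $J$ never loses a unit along the cycle, so it never gains one either. Thus every move ends in $J$. Consequently, just after a step from $c$ with $u\in I(c)$, the exponent of $h_u$ is at least
\[d_{I(c)}(u)-\#\{v\in J\setminus I(c)\colon u\to v\}=d_J(u).\]
In the other steps this exponent does not decrease. So $m_J\mid h^c$ all along the cycle, which forces $I(c)=J$. But then every move ends outside $J$. This contradiction proves the claim.

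Integration along the fibres maps $H^*(\mathbf F)$ onto $H^*(Q_r)$. By the bialternant formula, it sends $h^c$ either to zero or to $\pm\kappa(\prod_is_{\lambda^i})$. Here $s_{\lambda^i}$ is a Schur polynomial in $h_{i1},\ldots,h_{ir}$, whose degree in each variable is $\lambda^i_1=\max_jc_{ij}-(r-1)$. Suppose that $h^c$ is reduced. Taking $I$ to be a single node gives $\lambda_1^i\leq\alpha_i$ for all $i$. Next let $I$ consist of one node of maximal exponent for each $i$. Then $d_I(u)=\alpha_u+r-1$, so $\lambda^i_1<\alpha_i$ for some $i$. Hence $\prod_is_{\lambda^i}$ lies in $\Lambda_r$ and is killed by $\partial_n$, as required.
\end{proof}

\subsection{The interior classes}

\begin{proposition}\label{prop:interior}
For $F\in\Lambda'_r$, the class $\kappa(F)$ is interior if and only if $F\in\Lambda_r^\circ$.
\end{proposition}
\begin{proof}
Suppose that $\kappa(F)$ is interior. We test it by adding a distant point. For $z\neq0$, consider the tuples in $\CR_1$ with all $\theta_i=z$ and $(\iota_1,\ldots,\iota_k)\neq0$. They are stable, and form a projective space $\P^{n-1}\subset Q_1$ on which every $\CV_i$ is $\CO(1)$.

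Let $C\subset Q_{r-1}$ be compact. For large $|z|$, the number $z^k$ is not an eigenvalue of $\theta_k\cdots\theta_1$ at any point of $C$. A direct sum of two stable tuples without a common composition factor is stable. So direct sum defines a continuous map
\[\sigma_z\colon C\times\P^{n-1}\to Q_r,\qquad\sigma_z^*\CV_i=\CV_i\oplus\CO(1).\]
As $|z|\to\infty$, the image of $\sigma_z$ leaves every compact set. Hence by \eqref{eq:partial},
\[
0=\sigma_z^*\kappa(F)=\sum_{l=0}^{n-1}\kappa(\partial_lF)|_C\otimes h^l,
\]
where $h$ is now the hyperplane class. Since $C$ is arbitrary, $\kappa(\partial_lF)=0$ for all $l$. Proposition~\ref{prop:kappa} for $r-1$ gives $\partial_lF=0$, so $F\in\Lambda_r^\circ$.

Conversely, let $F\in\Lambda_r^\circ$. By \eqref{eq:partial} and symmetry, $F$ lies in the ideal $\mathfrak a_j=\langle h_{ij}-h_{i-1,j}\colon i\in\Z/k\rangle$ for every $j$. These ideals are generated by linear forms in disjoint sets of variables, so their intersection is their product. Thus $F$ is a sum of multiples of products
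\begin{equation}\label{eq:euler}
\prod_{j=1}^r(h_{i_j,j}-h_{i_j-1,j}).
\end{equation}

Let $\widetilde Q\subset\mathbf F$ be the locus where the $\theta_i$ preserve the flags. It is the quotient, by the Borel subgroup of $(\GL_r)^k$, of the set of stable tuples with all $\theta_i$ upper triangular. That set is open in a vector space, so $\widetilde Q$ is smooth and irreducible of dimension $nr$. The projection $\rho\colon\widetilde Q\to Q_r$ is proper. It has degree $r!$, since a general fibre consists of the orderings of the eigenlines of $\theta_k\cdots\theta_1$.

On $\widetilde Q$, the $j$-th diagonal entry $\theta_{ij}$ of $\theta_i$ is a section of a line bundle with first Chern class $h_{ij}-h_{i-1,j}$. The eigenvalues of $\theta_k\cdots\theta_1$ are the products $\prod_i\theta_{ij}$. So \eqref{eq:euler} is the Euler class of a vector bundle with a section $(\theta_{i_j,j})_j$ whose zeros lie in the compact set $\rho^{-1}\chi^{-1}(0)$. It therefore lifts to $H^*_c(\widetilde Q)$, and so does $\rho^*\kappa(F)$. Pushing forward, we conclude that $r!\,\kappa(F)=\rho_*\rho^*\kappa(F)$ is interior.
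\end{proof}

\begin{corollary}\label{cor:HL}
Let $\eta=\sum_ic_1(\CV_i)$. For $2e\leq nr$, cup product with $\eta^{nr-2e}$ is an isomorphism $(P_\alpha)_{r,e}^{\,*}\to(P_\alpha)_{r,nr-e}^{\,*}$.
\end{corollary}
\begin{proof}
By the decomposition theorem \cite{BBD}, we have $R\chi_*\C[nr]\cong\bigoplus_j\mathcal K^j[-j]$ with $\mathcal K^j$ perverse. By Artin vanishing, a perverse sheaf on $\A^r$ has no cohomology in positive degrees, and no compactly supported cohomology in negative degrees. Hence $H_!^{nr+j}(Q_r)=H^0_!(\A^r,\mathcal K^j)$. The relative hard Lefschetz theorem says that $\eta^j\colon\mathcal K^{-j}\to\mathcal K^j$ is an isomorphism. Now use Theorem~\ref{thm:quot}.
\end{proof}

\begin{example}
We return to $\alpha=(2,1)$. The two surjections $\C^3\to V_1$ and $\C^3\to V_2$ identify $Q_1$ with the closure of the graph of the map $[y_1:y_2:y_3]\mapsto[y_1:y_2:zy_3]$ over the $z$-line. This is the blow-up of $\P^2\times\A^1$ at a point. Its interior cohomology is spanned by the class of the exceptional divisor and its square. Together with the point $Q_0$, these again give $1+tq+tq^2$. By the theorem, $H_!^*(Q_r)=0$ for $r\geq2$.
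\end{example}

\section{Further directions}

\subsection{Affine quivers}
Let $\Gamma$ be a quiver without oriented cycles, whose underlying graph is an extended Dynkin diagram. Let $\delta$ be its minimal positive imaginary root. The Euler form $\langle d,d'\rangle=\sum_vd_vd'_v-\sum_{v\to w}d_vd'_w$ satisfies $\langle\delta,d\rangle=-\langle d,\delta\rangle$ for all $d$.

We use two standard facts \cite{CB,Ri}. First, a general representation of dimension $n\delta$ is a direct sum of $n$ pairwise non-isomorphic simple regular representations of dimension $\delta$. Its subrepresentations with dimension vector in $\Z\delta$ are the partial sums. Second, the field of rational functions on $\Rep(\Gamma,\delta)$ invariant under $\prod_v\GL_{\delta_v}$ is generated by a single nonconstant function.

Put $M=\Rep(\Gamma,n\delta)$ and $X^\Gamma_\alpha=\prod_vF_{\delta_v\alpha}$. Let $Z^\Gamma_\alpha\subset X^\Gamma_\alpha\times M$ be the locus where the arrows preserve the flags, and let $\xi^\Gamma$ be its annihilator.

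\begin{theorem}\label{thm:quiver}
We have $H^j(X^\Gamma_\alpha,\wedge^p\xi^\Gamma)=0$ for $j\neq p$, and an algebra isomorphism $\CH(X^\Gamma_\alpha,\xi^\Gamma)\cong P_\alpha$.
\end{theorem}
\begin{proof}
Since $\langle\delta,\delta\rangle=0$, the rank of $\xi^\Gamma$ is $\dim X_\alpha^\Gamma$. Over a dense open subset of $M$, the space $Z_n^\Gamma$ is the $S_n$-torsor of orderings of the summands, and $Z_\alpha^\Gamma$ is its quotient by $S_\alpha$. So these are collapsings, and \eqref{eq:galois} holds for them.

On $X_n^\Gamma$, let $D_{v,i}$ be the determinant of the $i$-th graded piece of the flag at $v$, and let $\epsilon_v$ be the simple root at $v$. As in Lemma~\ref{lem:det},
\[
\omega_{X_n^\Gamma}\otimes(\det\xi^\Gamma)^{-1}=\bigotimes_v\bigotimes_{i<j}D_{v,i}^{\langle\epsilon_v,\delta\rangle}\otimes D_{v,j}^{-\langle\delta,\epsilon_v\rangle}=\bigotimes_v\Big(\bigotimes_iD_{v,i}\Big)^{(n-1)\langle\epsilon_v,\delta\rangle},
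\]
which is trivial. By Lemma~\ref{lem:good}, all the $Z_\alpha^\Gamma$ are good. This gives the vanishing.

Let $G=\prod_v\SL_{n\delta_v}$. The stabiliser of a general representation contains the torus that scales its summands by factors with product $1$. This torus projects nontrivially to every factor of $G$, so Proposition~\ref{prop:koszul}(ii) applies.

For a weight $\gamma=(\gamma_v)$, let $I_\gamma$ be the space of semi-invariants on $\Rep(\Gamma,\delta)$ with character $\prod_v\det^{\gamma_v}$. By \eqref{eq:levi},
\[\C[Z_n^\Gamma]^G=\bigoplus_\gamma I_\gamma^{\otimes n}.\]
The group $S_n$ acts by permuting the tensor factors. Indeed, exchanging two summands changes the trivialisation of $\bigotimes_iD_{v,i}$ by $(-1)^{\delta_v}$, and these signs cancel because $\sum_v\gamma_v\delta_v=0$ whenever $I_\gamma\neq0$.

As $\Gamma$ has no oriented cycles, the $I_\gamma$ are finite-dimensional and $I_0=\C$. In particular, nonconstant semi-invariants vanish at the origin. Write a generator of the field of invariants as $a/b$ in lowest terms. Then $a$ and $b$ are semi-invariants of the same nonzero weight. Taking tensor products of copies of $a$ and $b$ defines an $S_n$-equivariant homomorphism $T_n\to\C[Z_n^\Gamma]^G$.

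Let $p_1,\ldots,p_s$ be a basis of some $I_\gamma$. The ratios of the $p_i$ are rational functions of $a/b$. So $p_i=g\cdot\phi_i(a,b)$, where $g$ is a rational function and the $\phi_i$ are binary forms of the same degree without a common factor. Since $a$ and $b$ are coprime, the $\phi_i(a,b)$ have no common factor either. Hence $g$ is a polynomial semi-invariant, and $I_\gamma^{\otimes n}\subseteq g^{\otimes n}\cdot T_n$.

The elements $\te_l$, and the elements $g^{\otimes n}$ with $g$ nonconstant, are $S_n$-invariant and vanish over $0\in M$. By \eqref{eq:galois} they lie in $\C[M]^G_+$. We therefore get an $S_n$-equivariant surjection $P_n\to\CH(X_n^\Gamma,\xi^\Gamma)$. Both sides have dimension $n!$, so it is an isomorphism. For general $\alpha$, take $S_\alpha$-invariants, using \eqref{eq:galois} and Theorem~\ref{thm:known}(ii).
\end{proof}

\subsection{Symplectic and orthogonal flag varieties}
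Let $N=2n$ or $2n+1$, and let $X$ be the variety of complete flags in $V=\C^N$. Let $M=\wedge^2V^*\oplus\Sym^2V^*$ be the space of bilinear forms, written as pairs $(A,B)$ with $A$ skew and $B$ symmetric. Put
\[\xi=\sum_{i+j\leq N}U_i\otimes U_j\subset M^*\otimes\CO_X.\]
Let $g_l=\sum_{|I|=l}x_I^2$, and let $T_n^{(2)}\subset T_n$ be the subalgebra spanned by the elements of even first degree.

\begin{theorem}\label{thm:BCD}
We have $H^j(X,\wedge^p\xi)=0$ for $j\neq p$, and
\[
\CH(X,\xi)\cong\begin{cases}T_n/\langle x_\emptyset,g_1,\ldots,g_n\rangle&\text{if }N=2n,\\ T_n^{(2)}/\langle g_0,g_1,\ldots,g_n\rangle&\text{if }N=2n+1.\end{cases}
\]
This algebra is a flat degeneration of the cohomology ring of the variety of isotropic flags $U_1\subset\ldots\subset U_n$, for any nondegenerate symmetric or skew form on $V$.
\end{theorem}
\begin{proof}
The bundle $\xi$ has rank $\binom N2=\dim X$, and its determinant is $\bigotimes_iL_i^{2(N-i)}\cong\omega_X$. For a general pair $(A,B)$, the operator $B^{-1}A\in\mathfrak{so}(B)$ has distinct eigenvalues. Both forms are antidiagonal in an eigenbasis, and remain so under $2^nn!$ reorderings of this basis. So the annihilator $Z$ of $\xi$ is a good collapsing, of degree at least $2^nn!$. A general pair is fixed by a nontrivial torus in $G=\SL(V)$, so Proposition~\ref{prop:koszul}(ii) applies.

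In \eqref{eq:levi}, the space $E$ consists of the forms vanishing above the antidiagonal. The space $E_0$ has coordinates $a_i=A(e_i,e_{N+1-i})$ and $b_i=B(e_i,e_{N+1-i})$ for $i\leq n$, together with $c=B(e_{n+1},e_{n+1})$ if $N$ is odd. A monomial is invariant under the maximal torus of $G$ exactly when it has the same degree in each pair $(a_i,b_i)$, this being twice its degree in $c$ if $N$ is odd. Thus $\C[Z]^G$ is $T_n$ for even $N$, and $T_n^{(2)}$ for odd $N$. On $E$ we have
\[\det(A+hB)=\pm(hc)^{N-2n}\prod_{i=1}^n(h^2b_i^2-a_i^2),\]
and for even $N$ also $\mathrm{Pf}(A)=\pm x_\emptyset$. So the relations in the statement lie in $\C[M]^G_+$, and the stated algebra surjects onto $\CH(X,\xi)$.

Since $\sum_lg_lh^l=\prod_i(a_i^2+hb_i^2)$ and $g_0=x_\emptyset^2$, these $n+1$ relations vanish together only at the vertex of the cone. Both $T_n$ and $T_n^{(2)}$ are normal toric rings of dimension $n+1$, hence Cohen--Macaulay. So the relations form a regular sequence. Halving the first degree in the odd case, the Hilbert series of the two quotients are
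\begin{equation}\label{eq:typeB}
(1-t)\prod_{l=1}^n(1-t^2q^{2l})\sum_{r\geq0}[r+1]_q^n\,t^r\qquad\text{and}\qquad\prod_{l=0}^n(1-tq^{2l})\sum_{r\geq0}[2r+1]_q^n\,t^r.
\end{equation}
Both polynomials take the value $2^nn!$ at $t=q=1$. The surjection is therefore an isomorphism.

Finally, $\xi$ is the direct sum of a skew and a symmetric part. Take $m=(A,0)$ or $m=(0,B)$ with the form nondegenerate. The form is a section of the dual of one part, and its zero scheme is the variety $Y$ of isotropic flags. This section is transverse by Bertini's theorem, because the nondegenerate forms make up one open $\GL(V)$-orbit. The form identifies the other summand of $M$ with its isometry Lie algebra, and the fibres of $Z$ in that summand with the Borel subalgebras. So the other part of $\xi$ restricts to $\Omega^1_Y$, and $\HH^*(X,K_m)\cong\bigoplus_{j,p}H^j(Y,\Omega^p)\cong H^*(Y,\C)$. By Proposition~\ref{prop:koszul}(i), this is the fibre at $m$ of the flat family $\C[Z]$, whose fibre at $0$ is $\CH(X,\xi)$.
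\end{proof}

The polynomials \eqref{eq:typeB} count signed permutations by flag major index together with, respectively, flag descents \cite{ABR} and type $B$ descents \cite{CG}. For even $N$, the algebra is one of the wreath product quotients of Braun and Olsen \cite{BO}. It is a common degeneration of the cohomology of the flag variety of type $C_n$ and of the cohomology of two copies of the flag variety of type $D_n$.

\subsection{A remark and two questions}

\begin{remark}
In \cite[Sect.~3.4]{Sz}, the natural map from $P_n$ to the diagonal coinvariant algebra $D_n$ is shown to be trivial in positive degrees, and an elementary reason is asked for. One is provided by the Fleischmann--Fogarty--Benson argument for Noether's degree bound; compare \cite{Fl}. For each $i$, let $y^{(i)}$ stand for one of the two sets of variables $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_n)$. Then
\[\sum_{j=1}^n\prod_{i=1}^n\big(y^{(i)}_i-y^{(i)}_j\big)=0,\]
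since each product has a zero factor. On expanding, we find that $n\prod_iy_i^{(i)}$ is a combination of multiples of the invariants $\sum_j\prod_{i\in J}y_j^{(i)}$ with $J\neq\emptyset$. So every $x_I$ vanishes in $D_n$.
\end{remark}

We leave two questions open.
\begin{enumerate}
\item Is there a direct geometric construction of the pairing between $H^{nr}(X_\alpha,\wedge^{nr}(\CE\oplus\CE))$ and $H^*_!(Q_r)$ that results from Theorems~\ref{thm:main} and~\ref{thm:quot}?
\item Does Theorem~\ref{thm:BCD} have an analogue for the flag varieties of exceptional groups?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AS} P. Adeyemo and B. Szendr\H{o}i, \emph{Refined Ehrhart series and bigraded rings}, Studia Sci. Math. Hungar. 60 (2023).
\bibitem{ABR} R. Adin, F. Brenti and Y. Roichman, \emph{Descent numbers and major indices for the hyperoctahedral group}, Adv. Appl. Math. 27 (2001).
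\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{BO} B. Braun and M. Olsen, \emph{Euler--Mahonian statistics and descent bases for semigroup algebras}, European J. Combin. 69 (2018).
\bibitem{CT} A. Carnevale and E. Tielker, \emph{On Denert's statistic}, arXiv:2108.04700.
\bibitem{CL} J. Carrell and D. Lieberman, \emph{Vector fields and Chern numbers}, Math. Ann. 225 (1977).
\bibitem{CG} C.-O. Chow and I. Gessel, \emph{On the descent numbers and major indices for the hyperoctahedral group}, Adv. Appl. Math. 38 (2007).
\bibitem{CB} W. Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.
\bibitem{De} M. Denert, \emph{The genus zeta function of hereditary orders in central simple algebras over global fields}, Math. Comp. 54 (1990).
\bibitem{ER} J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).
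\bibitem{Fei} J. Fei, \emph{On some quiver determinantal varieties}, arXiv:1405.6468.
\bibitem{Fl} P. Fleischmann, \emph{The Noether bound in invariant theory of finite groups}, Adv. Math. 156 (2000).
\bibitem{FZ} D. Foata and D. Zeilberger, \emph{Denert's permutation statistic is indeed Euler--Mahonian}, Stud. Appl. Math. 83 (1990).
\bibitem{FM} H. Franzen and S. Mozgovoy, \emph{Tautological bases of CoHA modules}, arXiv:2111.10114.
\bibitem{Ka} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).
\bibitem{MOS} A. Marian, D. Oprea and S. Sam, \emph{On the cohomology of tautological bundles over Quot schemes of curves}, arXiv preprint, 2022.
\bibitem{ORS} L. Oeding, C. Raicu and S. Sam, \emph{On the (non-)vanishing of syzygies of Segre embeddings}, arXiv:1708.03803.
\bibitem{PS} A. Postnikov and B. Shapiro, \emph{Trees, parking functions, syzygies, and deformations of monomial ideals}, Trans. Amer. Math. Soc. 356 (2004).
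\bibitem{Ri} C. M. Ringel, \emph{The rational invariants of the tame quivers}, Invent. Math. 58 (1980).
\bibitem{SS} S. Sam and A. Snowden, \emph{Cohomology of flag supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.
\bibitem{Sz} B. Szendr\H{o}i, \emph{The projective coinvariant algebra, Young invariants and bigraded coordinate rings of Segre embeddings}, arXiv:2602.15017.
\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, 2003.
\end{thebibliography}

\end{document}
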